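\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip}

\newcommand\CA{{\mathscr A}}
\newcommand\CN{{\mathcal N}}
\newcommand\BC{{\mathbb C}}
\newcommand\BP{{\mathbb P}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\rk{\operatorname{rk}}
\newcommand\oU{\overline U}
\newcommand\oB{\overline B}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{On the fibration method for complex reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pure braid groups of the monomial reflection groups are iterated extensions of free groups of finite rank, because the complements of their arrangements are iterated fibrations by curves. We prove that no subgroup of finite index in the braid group has such a structure for the groups $H_3$, $F_4$, $H_4$, $E_6$, $E_7$, $E_8$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$. This decides the question for all irreducible complex reflection groups except $G_{24}$ and $G_{27}$. It gives a negative answer to the finite rank form of Bestvina's question on poly-freeness of Artin groups, and shows that the Artin groups of types $D_n$ and $E_n$ are not commensurable.
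\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a finite set of linear hyperplanes, with intersection $\{0\}$, in a complex vector space $V$ of dimension $\ell$. We write $X(\CA)$ for the complement of their union and $U(\CA)$ for its image in $\BP(V)$, so that $X(\CA)\cong\BC^*\times U(\CA)$. If $W$ is an irreducible complex reflection group acting on $V$, and $\CA(W)$ is its set of mirrors, the \emph{braid group} $B(W)$ is the fundamental group of $X(\CA(W))/W$. For $W$ real, it is the Artin group of $W$.

We call a group \emph{finitely poly-free} if it has a finite series of normal subgroups whose successive quotients are free of finite rank. The geometric counterpart is defined inductively. A point is a \emph{polycurve}. So is the complement $Y$ of a non-empty divisor, finite \'etale over a polycurve $B$, in a smooth proper family of connected curves over $B$, provided that the fibers of $Y\to B$ have negative Euler characteristic. A polycurve is a $K(\pi,1)$, and its fundamental group is finitely poly-free. We prove the following.

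\begin{theorem}\label{thm:main}
Let $W$ be an irreducible complex reflection group other than $G_{24}$ and $G_{27}$. The following are equivalent.
\begin{enumerate}
\item[(i)] A subgroup of finite index in $B(W)$ is finitely poly-free.
\item[(ii)] A finite \'etale cover of $U(\CA(W))$ is a polycurve.
\item[(iii)] $W$ has rank at most $2$, or is a symmetric group or a monomial group $G(r,p,\ell)$, or is one of $G_{25}$, $G_{26}$, $G_{32}$.
\end{enumerate}
\end{theorem}

Fibering by curves is the oldest way of proving the $K(\pi,1)$ property. It was used by Fadell and Neuwirth \cite{FN} for the symmetric groups, and by Brieskorn \cite{Br} for the types $B_\ell$ and $D_\ell$. Amend, Deligne and R\"ohrle \cite{ADR} extended it to all restrictions of monomial arrangements, by means of the map
\begin{equation}\label{eq:adr}
z_i=y_1\cdots y_k\,(y_i^r-y_\ell^r)\qquad(1\le i\le\ell-1).
\end{equation}
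The theorems of Deligne \cite{De} and Bessis \cite{Be}, which show that every reflection arrangement is a $K(\pi,1)$, use other methods. By Theorem \ref{thm:main}, no tower of curve fibrations can replace them, even on a finite cover.

Bestvina \cite{Bv} asked whether Artin groups of spherical type are virtually poly-free. If the free factors are to have finite rank, as they do for a fibration, we obtain a complete answer.

\begin{corollary}
An irreducible Artin group of spherical type has a finitely poly-free subgroup of finite index if and only if it is of type $A_n$, $B_n$, $D_n$ or $I_2(m)$. In particular, for $n=6,7,8$, the Artin groups of types $D_n$ and $E_n$ are not abstractly commensurable.
\end{corollary}

The work of Cumplido and Paris \cite{CP} and of Soroko \cite{So} left four pairs undecided in the commensurability classification of Artin groups of spherical type. The Corollary settles three of them. The pair $(F_4,H_4)$ remains.

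The type $F_4$ calls for a comment. It is listed among the fibered types in \cite{Br}, and is often quoted as such. Theorem \ref{thm:main} shows that this cannot be right. In \ref{ss:F4} we check directly that the map proposed for it is not a fibration.

Our passage from groups to fibrations follows ideas of Arapura \cite{Ar}, Catanese \cite{Ca} and Kapovich \cite{Ka}. For compact K\"ahler manifolds, results of this kind are in \cite{LP}. The idea of identifying two compactifications through the log canonical model is taken from Hacking, Keel and Tevelev \cite{HKT}. All facts on parabolic subgroups and restrictions of the exceptional groups are read from the tables in \cite[App.~C]{OT}.

\section{Method of proof}

The first step applies to any irreducible arrangement of $K(\pi,1)$ type. Recall that $\CA$ is irreducible if and only if the Euler characteristic $\chi(U(\CA))$ is non-zero.

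\begin{theorem}\label{thm:group}
Let $\CA$ be an irreducible $K(\pi,1)$ arrangement, and $U'$ a connected finite \'etale cover of $U(\CA)$. If $\pi_1(U')$ is finitely poly-free, then $U'$ is a polycurve.
\end{theorem}

For the second step, let $U=U(\CA(W))$ and $n=\ell-1$. Let $\oU$ be the minimal wonderful compactification of $U$ \cite{DP}. Its boundary $D$ has simple normal crossings. The components $E_P$ of $D$ are indexed by the proper non-trivial irreducible parabolic subgroups $P$ of $W$, which we call \emph{vertices}. We identify a mirror with the corresponding vertex of rank one.

A set $\CN$ of vertices is \emph{nested} if any pairwise incomparable members of $\CN$ are the irreducible factors of a parabolic subgroup. The strata of $\oU$ correspond to the nested sets. For $P\in\CN\cup\{W\}$, let $P^-$ be the subgroup generated by the members of $\CN$ strictly contained in $P$. Let $\CA(P/P^-)$ be the arrangement induced by $\CA(P)$ on the fixed space of $P^-$, taken modulo the fixed space of $P$. The stratum of $\CN$ is
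\begin{equation}\label{eq:stratum}
\prod_{P\in\CN\cup\{W\}}U(\CA(P/P^-)),
\end{equation}
and its closure is the corresponding product of wonderful compactifications. All the $\CA(P/P^-)$ are irreducible, as $1$ occurs only once among their exponents \cite[\S6.4, App.~C]{OT}.

If $P\subsetneq Q$ are irreducible parabolic subgroups, then $Q$ has a reflection whose root is neither in the span of the roots of $P$ nor orthogonal to it. Hence
\begin{equation}\label{eq:between}
\text{there is an irreducible parabolic $R$ with $P\subset R\subset Q$ and $\rk R=\rk P+1$.}
\end{equation}

\begin{theorem}\label{thm:stable}
Suppose that $n\ge1$ and that a finite \'etale cover of $U$ is a polycurve.
\begin{enumerate}
\item[(a)] There is a finite \'etale cover $U'$ of $U$ such that the normalization $\oU'$ of $\oU$ in $U'$ is a stable pointed curve $f\colon\oU'\to\oB$ over a projective toroidal variety. The family is smooth over the interior $B$ of $\oB$. The boundary of $\oU'$ consists of the marked sections and of $f^{-1}(\oB-B)$.
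\item[(b)] Every stratum of $\oU$ has a finite \'etale cover which is a polycurve.
\end{enumerate}
\end{theorem}

We now reduce Theorem \ref{thm:main} to six cases. The group $B(W)$ contains $\BZ\times\pi_1(U)$ with finite index, so (ii) implies (i). That (iii) implies (i) is clear in rank at most $2$, and follows from \cite{FN} and \cite[\S4]{ADR} for the infinite families. The braid groups of $G_{25}$, $G_{26}$, $G_{32}$ are the Artin groups of types $A_3$, $B_3$, $A_4$ \cite{OS}. Since $U$ is a $K(\pi,1)$ \cite{De,Be}, Theorem \ref{thm:group} and the next lemma show that (i) implies (ii).

\begin{lemma}
If $\BZ\times\pi$ has a finitely poly-free subgroup of finite index, so has $\pi$.
\end{lemma}

\begin{proof}
The property passes to subgroups of finite index. We may hence assume that $\langle z\rangle\times\pi$ itself has a normal series $(N_j)$ with free quotients of finite rank. If $z\in N_k-N_{k+1}$, then $N_k/N_{k+1}$ has a non-trivial center and is cyclic. The images of the $N_j$ in $\pi$ form a normal series with the same quotients, except that this one becomes finite.

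To remove the finite quotient, it suffices to know that an extension $E$ of a finitely poly-free group by a finite normal subgroup is virtually torsion free. Write $E=E_1\rtimes F$, with $F$ the top free quotient. By induction $E_1$ has a torsion free subgroup $E_1'$ of finite index. As $E_1$ is finitely generated, we can take $E_1'$ characteristic, and $E_1'\rtimes F$ is as required.
\end{proof}

It remains to show that (ii) implies (iii). By \eqref{eq:stratum} and \eqref{eq:between}, $U(\CA(P))$ is a stratum of $\oU$ for each vertex $P$. By Theorem \ref{thm:stable}(b), property (ii) therefore passes to irreducible parabolic subgroups. Now $H_3$ is parabolic in $H_4$, $E_6$ in $E_7$ and $E_8$, and $G_{33}$ in $G_{34}$. We are left with excluding
\[
H_3,\quad F_4,\quad G_{29},\quad G_{31},\quad G_{33},\quad E_6.
\]
This is done in Section \ref{s:cases}, by comparing the boundary of $\oU$ with that of a stable curve.

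\section{Proof of Theorem \ref{thm:group}}

Let $G=\pi_1(U')$, with its series $G=N_0\supsetneq\dots\supsetneq N_m=1$. We have $\chi(G)=\chi(U')\ne0$, so each quotient is free of rank at least $2$.

Let $\Phi$ be a smooth quasi-projective variety with a homomorphism $\pi_1(\Phi)\to N$. We say that $\Phi$ \emph{models} $N$ if, for each subgroup $N'$ of finite index in $N$, the corresponding cover $\Phi'$ satisfies $H^*(N',\BQ)\xrightarrow{\sim}H^*(\Phi',\BQ)$. In particular these covers are connected. By hypothesis $U'$ models $G$.

\begin{lemma}\label{lem:pencil}
Suppose that $\Phi$ models $N_k$, and put $F=N_k/N_{k+1}$. Then $\pi_1(\Phi)\to F$ is induced by a surjective morphism $h\colon\Phi\to C$ to a smooth affine curve with $\pi_1(C)\cong F$. The general fiber of $h$ models $N_{k+1}$.
\end{lemma}

\begin{proof}
The image of $\pi_1(\Phi)$ in $F$ is finitely generated and maps onto every finite quotient of $F$. By M.~Hall's theorem it is all of $F$. The characters of $F$ therefore form a positive dimensional torus of rank one local systems on $\Phi$ with non-zero $H^1$. By Arapura's theorem \cite[\S V.1]{Ar}, such a torus is pulled back from a smooth curve $C$, by a surjective morphism $h$ with connected general fiber.

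The image in $F$ of the fundamental group of this fiber is normal, finitely generated and contained in $[F,F]$. It is hence trivial. As $F$ is torsion free, multiple fibers cause no obstruction, and we get a surjection $\pi_1(C)\to F$.

Let $F'\subset F$ have index $d$, and let $C'$, $\Phi'$, $N'$ correspond to it. Then
\[
1-d\chi(C)\le b_1(C')\le b_1(\Phi')=b_1(N')\le 1-d\chi(F)+b_1(N_{k+1}).
\]
Letting $d$ grow, we find $-\chi(C)\le \rk F-1$. If $C$ were complete, its genus would be at least $\rk F$, contradicting this bound. So $\pi_1(C)$ is free of rank at most $\rk F$, and $\pi_1(C)\to F$ is an isomorphism.

Let now $N$ have finite index in $N_{k+1}$. Write $N_k=N_{k+1}\rtimes F$, and choose $F'$ of finite index in $F$ normalizing $N$. Put $N'=N\rtimes F'$, and let $h'\colon\Phi'\to C'$ be the corresponding map of covers. Let $e\colon E\to C'$ be a topological fibration with total space a $K(N',1)$ and fiber a $K(N,1)$. The classifying map $\Phi'\to E$ can be chosen over $C'$. It gives a morphism $Re_*\BQ\to Rh'_*\BQ$, whose cone $\mathcal K$ is constructible. Since $\Phi$ models $N_k$, we have $H^*(C',\mathcal K)=0$.

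A constructible sheaf on an affine curve has cohomology only in degrees $0$ and $1$. The hypercohomology spectral sequence thus degenerates, and each cohomology sheaf $\mathcal H$ of $\mathcal K$ has $H^*(C',\mathcal H)=0$. In particular $\mathcal H$ has no section supported at a point, so its stalks have dimension at most its generic rank $\rho$. Hence $0=\chi(C',\mathcal H)\le\rho\,\chi(C')$. As $\chi(C')<0$, we get $\mathcal H=0$. Taking stalks at a general point gives the last assertion.
\end{proof}

We construct, by induction on $k$, polycurves $Y_k$ and dominant morphisms $g_k\colon U'\to Y_k$. They will identify $\pi_1(Y_k)$ with $G/N_k$, and the general fiber of $g_k$ will model $N_k$. For $Y_0$ we take a point.

Given $g_k$, let $Y^\circ\subset Y_k$ be a dense open subset over which it is smooth and topologically locally trivial. Lemma \ref{lem:pencil} provides a map $h_y\colon\Phi_y\to C_y$ on each fiber over $Y^\circ$. This map is determined, up to unique isomorphism, by the kernel of $\pi_1(\Phi_y)\to F$. Indeed, a subvariety whose fundamental group has trivial image in that of a hyperbolic curve is mapped to a point. The kernel is invariant under monodromy, because $N_{k+1}$ is normal in $G$.

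After shrinking $Y^\circ$, we can spread out $h_y$, for $y$ very general, over a finite \'etale cover of $Y^\circ$, and descend it by uniqueness. We obtain a smooth family of punctured curves $\mathcal C\to Y^\circ$, and a morphism $g_k^{-1}(Y^\circ)\to\mathcal C$. By construction, $\pi_1(\mathcal C)$ is the pull-back to $\pi_1(Y^\circ)$ of the extension
\[
1\longrightarrow F\longrightarrow G/N_{k+1}\longrightarrow\pi_1(Y_k)\longrightarrow1.
\]
So the outer monodromy of $\mathcal C$ factors through $\pi_1(Y_k)$. A family of hyperbolic curves over a dense open subset of a normal variety extends to the whole variety when this is the case \cite{St}. Let $Y_{k+1}\to Y_k$ be the extension. Since $F$ has trivial center, $\pi_1(Y_{k+1})=G/N_{k+1}$.

We have to extend $g_k^{-1}(Y^\circ)\to Y_{k+1}$ to $U'$. Over a small ball in $U'$, view it as a meromorphic section of the family of curves pulled back from $Y_{k+1}$. Loops in its domain are trivial in $G$, hence have trivial image in $F$. The section therefore lifts to a finite \'etale cover of the family with fibers of genus at least $2$. A meromorphic section of a smooth proper family of such curves over a manifold is holomorphic. If it met the divisor of punctures, it would do so along a hypersurface, and a small loop around this hypersurface would have a non-trivial image in $F$. This completes the induction.

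Put $g=g_m$ and $Y=Y_m$. The general fiber of $g$ is connected and has $H^1=0$. The ratios $u$ of the linear forms defining $\CA$ are units, so they are constant on this fiber. As they embed $U(\CA)$ as a closed subvariety of a torus, $g$ is birational. The class of $du/u$ comes from $H^1(U')=H^1(Y)$, so it has no residue along any divisor of $Y$. Each $u$ is therefore a unit on $Y$, and the finite map $U'\to U(\CA)$ factors through $g$. Thus $g$ is finite and birational, hence an isomorphism. \qed

\section{Proof of Theorem \ref{thm:stable}}

For a toroidal variety, we write $K+D$ for the sum of the canonical class and the boundary.

\begin{lemma}\label{lem:ample}
On $\oU$, the divisor $K+D$ is ample.
\end{lemma}

\begin{proof}
The charts of \cite{DP} have for coordinates ratios $u_i$ of the linear forms defining $\CA(W)$. The forms $d\log u_1\wedge\dots\wedge d\log u_n$ therefore generate $K+D$. It suffices to see that $K+D$ has positive degree on each curve. By adjunction and \eqref{eq:stratum}, we may assume that the curve meets the open part $U(\CA)$, for some irreducible arrangement $\CA$.

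Each basis chosen among the linear forms of $\CA$ gives a section of $K+D$ which has no zero on $U(\CA)$. If two bases differ by exchanging $\alpha$ and $\alpha'$, the ratio of these sections is a constant times $\alpha/\alpha'$. As $\CA$ is irreducible, any two of its linear forms can be so exchanged. One of these ratios is non-constant on the curve.
\end{proof}

Call a projective toroidal compactification \emph{good} if $K+D$ is ample and each stratum has a finite \'etale cover which is a polycurve. The normalization of a good compactification in a finite \'etale cover of its interior is again good. Indeed, by Abhyankar's lemma it is toroidal, $K+D$ is the pull-back of $K+D$, and the new strata are finite \'etale over the old ones. Moreover, by Stein factorization, a connected finite \'etale cover of a polycurve is a polycurve.

\begin{lemma}\label{lem:good}
A polycurve of positive dimension has a finite \'etale cover with a good compactification which is a stable pointed curve, as in Theorem \ref{thm:stable}(a).
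\end{lemma}

\begin{proof}
Let $Y\to B$ be the top fibration. By induction, after a finite \'etale base change, $B$ has a good compactification $\oB$. After a further base change, the punctures are sections $\sigma_i$, and the family has a level $3$ structure. It then has stable reduction at the generic points of the boundary. By \cite{Mo}, this implies that it extends to a stable pointed curve $f\colon\overline Y\to\oB$.

The total space is toroidal, and
\[
K+D=\omega_f\bigl({\textstyle\sum}\sigma_i\bigr)+f^*(K_{\oB}+D_{\oB}).
\]
The first term is $f$-ample, and it is nef by \cite[Thm.~0.4]{Ke}. So $K+D$ is ample. A stratum of $\overline Y$ is either finite \'etale over a stratum of $\oB$, or a family of affine hyperbolic curves over a finite \'etale cover of one.
\end{proof}

Let $U'$ be a finite \'etale cover of $U$ as in Lemma \ref{lem:good}. It has two toroidal compactifications with $K+D$ ample: the one just constructed and, by Lemma \ref{lem:ample}, the normalization $\oU'$. Both are the $\operatorname{Proj}$ of the ring of logarithmic pluricanonical forms of $U'$. They coincide, and Theorem \ref{thm:stable} follows. \qed

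\section{Proof of Theorem \ref{thm:main}}\label{s:cases}

We assume that $f\colon\oU'\to\oB$ is as in Theorem \ref{thm:stable}, with $n\ge2$. We call the closed strata of dimension $0$ and $1$, in $\oU$ or in $\oU'$, \emph{corners} and \emph{edges}. In $\oU$ they are the nested sets with $n$ and $n-1$ elements. Near a corner, $\oU'\to\oU$ is a Kummer cover, with one stratum above each stratum. In particular, distinct components of the inverse image of a closed stratum are disjoint.

The marked sections will be called \emph{horizontal} divisors. They are disjoint, and each of them is isomorphic to $\oB$, with its stratification. A vertex $P$ is \emph{horizontal} if some horizontal divisor lies above $E_P$.

\subsection{Supports}
A corner $x$ of $\oU'$ is a marked point or a node of a fiber of $f$, above a corner $b$ of $\oB$. If it is a marked point, exactly one horizontal divisor passes through it.

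If it is a node, $\oU'$ has a local equation $zw=t$, where $t$ is a monomial vanishing at $b$. Each local boundary component at $b$ gives two boundary components at $x$ if $t$ vanishes on it, and one otherwise. There are at least $n-1$ components at $b$, and exactly $n$ at $x$. Hence $t$ vanishes on just one of them. The two divisors above that one meet along the locus of nodes.

In either case, we have singled out one or two divisors through $x$. The set of the corresponding vertices is the \emph{support} of $x$. From the local descriptions we read off the following.
\begin{enumerate}
\item[(S1)] The edge through $x$ obtained by omitting a vertex $P$ is contracted by $f$ if and only if $P$ is in the support of $x$.
\item[(S2)] On the closed stratum through $x$ defined by its support, all corners have the same support. Hence a set of vertices which occurs as a support does so above every corner of $\oU$ containing it.
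\end{enumerate}

Say that a nested pair is \emph{separated} if it can be written $\{P,Q\}$ so that, for some third vertex $R$, the set $\{P,Q,R\}$ is nested, $P\subset R$ and $Q\not\subset R$. By \eqref{eq:between}, a pair $P\subset Q$ with $\rk Q\ge\rk P+2$ is separated.

\begin{lemma}\label{lem:sep}
A separated pair is not a support.
\end{lemma}

\begin{proof}
By (S2), it would be the support of a corner $x$ above a nested set containing $P$, $Q$ and $R$. Omit $P$ and $Q$ from this set. By \eqref{eq:stratum} we get a surface $\BP^1\times\BP^1$, in which the two edges through our corner are rulings. In the surface above it, the two edges through $x$ therefore have self-intersection $0$. But $f$ maps this surface onto a curve, and these edges are two intersecting components of one fiber. Their self-intersections are negative.
\end{proof}

Let $C$ be an edge of $\oU$, given by a nested set $\CN$. Exactly one factor in \eqref{eq:stratum} is not a point. We call its index $P\in\CN\cup\{W\}$ the \emph{top} of $C$. Each corner of $C$ is obtained by adding one vertex to $\CN$.

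\begin{lemma}\label{lem:node}
Let $C'$ be a contracted edge above $C$, and let $P\in\CN$. Suppose that
\begin{enumerate}
\item[(a)] $P$ is the top of $C$, or
\item[(b)] the top of $C$ is $W$, $P$ is maximal in $\CN$, and the number $k$ of added vertices which contain $P$ is not $1$.
\end{enumerate}
Then some corner of $C'$ has support $\{P,Q\}$, with $Q$ the added vertex.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class. For each mirror $H$ we have $h\sim\sum_{R\supset H}E_R$. Choose a mirror $H$ of $P$ which is not a mirror of $P^-$. In case (b) we get $1=E_P\cdot C+k$. In case (a), $H$ belongs to exactly one added vertex. Let $P^+$ be the member of $\CN\cup\{W\}$ immediately above $P$, and subtract the relation for a mirror of $P^+$ which is not a mirror of $(P^+)^-$. We get $E_P\cdot C=-1$. In both cases $E_P\cdot C\ne0$.

Let $E'\supset C'$ be the divisor above $E_P$. It is the pull-back, along $C'$, of a local boundary component of $\oB$ at $f(C')$, up to multiplicity, unless $P$ is in the support of a node on $C'$. As that component is $\BQ$-Cartier, the absence of such a node would give $E'\cdot C'=0$. Hence $E_P\cdot C=0$, a contradiction. By (S1), the support of the node also contains the added vertex.
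\end{proof}

\subsection{Euler characteristics}
For a closed stratum $Z$, let $\beta(Z)$ be the absolute value of the Euler characteristic of its interior. For an arrangement with exponents $1,e_2,\dots,e_\ell$, the value of $\beta$ is $\prod(e_i-1)$. Put
\[
a_P=\rk P-\ell\,\frac{|\CA(P)|}{|\CA(W)|}.
\]
We have $K=-\ell h+\sum(\rk P-1)E_P$ and $|\CA(W)|\,h\sim\sum|\CA(P)|\,E_P$. Therefore
\begin{equation}\label{eq:K}
K+D\sim_\BQ\sum a_PE_P.
\end{equation}

Let $d$ be the degree of $U'\to U$. For a boundary divisor $E'$ above $E_P$, let $e(E')$ be its ramification index and $d(E')$ its degree over $E_P$. Let $s_P$ be the sum of the $e(E')d(E')/d$, taken over the horizontal $E'$ above $E_P$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] For each corner $\CN$ of $\oU$ we have $\sum_{P\in\CN}s_P\le1$. Equality holds if all the corners above $\CN$ are marked points.
\item[(b)] We have $\sum_Ps_P\,a_P\,\beta(E_P)=\beta(\oU)$.
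\end{enumerate}
\end{lemma}

\begin{proof}
Counted with their local degrees, there are $d$ corners above $\CN$. Of these, $ds_P$ lie on horizontal divisors above $E_P$. As horizontal divisors are disjoint, this proves (a).

A general fiber of $f$ meets each horizontal divisor once, and no other boundary divisor. Let $\Phi$ be its affine part. By adjunction and \eqref{eq:K},
\[
-\chi(\Phi)=\sum_{E'\text{ horizontal}}a_P\,e(E').
\]
Multiply by $\beta(\oB)$. On the left we get $d\beta(\oU)$. On the right we use $\beta(\oB)=\beta(E')=d(E')\beta(E_P)$.
\end{proof}

From now on, $s_P$ is replaced by its mean over the conjugates of $P$. The relations of Lemma \ref{lem:count} persist, with equality in (a) if its hypothesis holds for all conjugates of $\CN$.

For a closed stratum $Z$ of dimension $2$, the ratio $\gamma(Z)=(K+D)^2/\beta(Z)$ is unchanged in our covers. It is $2$ for a product of curves. For the compactification attached to a reflection group of rank $3$, \eqref{eq:K} gives $(K+D)^2=\sum a_P\beta(E_P)$, and
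\begin{equation}\label{eq:gamma}
\gamma(A_3)=\frac{3+2}{2},\qquad
\gamma(G(3,3,3))=\frac{12+12}{9},\qquad
\gamma(G(4,4,3))=\frac{27+20+6}{20}.
\end{equation}
As all horizontal divisors are isomorphic to $\oB$, the set of values of $\gamma$ on the surfaces in $E_P$ is the same for all horizontal $P$.

\subsection{The group $H_3$}
There are $15$ mirrors, $10$ vertices of type $A_2$ and $6$ of type $I_2(5)$. The curves $E_P$ have respectively $6$, $3$ and $5$ corners, and $a_P$ is $4/5$, $7/5$ and $1$. Writing $s_1,s_3,s_5$ for the three values of $s_P$, Lemma \ref{lem:count} gives
\[
48s_1+14s_3+18s_5=32,\qquad 2s_1\le1,\qquad s_1+s_3\le1.
\]
If $s_5=0$, the left side of the equation is at most $14+34s_1\le31$. So $s_5>0$, and $B$ is a finite \'etale cover of the complement in $\BP^1$ of the fifth roots of unity.

This complement is uniformized by a subgroup of index $10$ in the triangle group $\Gamma$ of type $(2,5,\infty)$, for which $-\chi(\Gamma)=3/10$. As $\Gamma$ is not arithmetic \cite{Ta}, its commensurator is discrete \cite[Ch.~IX]{Ma}. The commensurator is $\Gamma$ itself, since a Fuchsian lattice with cusps has $-\chi\ge1/6$. Any curve covered by $B$ thus has for Euler characteristic an integral multiple of $3/10$. Neither $1$ nor $4$ is such a multiple. Hence $s_1=s_3=0$ and $18s_5=32$, which is impossible.

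\subsection{The groups $F_4$, $G_{29}$ and $G_{31}$}
In each of these groups, the parabolic subgroups of type $A_1\times A_1$ form one conjugacy class. Each mirror belongs to the $A_2$ factor of a parabolic subgroup $A_2\times A_1$. In particular, a nested pair of mirrors $\{H,H'\}$ is separated. The following table lists the mirrors, and the vertices of rank $3$ which contain such a pair.
\[
\begin{array}{c|c|c|c|c|c|c}
W&\beta(\oU)&P&\text{number}&\beta(E_P)&a_P&\text{product}\\ \hline
F_4&240&A_1&12+12&24&5/6&240+240\\
&&B_3&12+12&8&3/2&288\\ \hline
G_{29}&1536&A_1&40&80&9/10&2880\\
&&A_3&80+80&2&12/5&768\\
&&B_3&40&8&21/10&672\\ \hline
G_{31}&5376&A_1&60&192&14/15&10752\\
&&A_3&480&2&13/5&2496\\
&&G(4,2,3)&60&32&2&3840
\end{array}
\]
The other vertices have rank $2$ or, in $G_{29}$, are of type $G(4,4,3)$.

Let $R$ be a vertex of rank $3$ containing $H$ and $H'$. All pairs in $\{H,H',R\}$ are separated, so all corners above this set are marked points. With $\sigma=s_H+s_{H'}$, Lemma \ref{lem:count} gives $s_R=1-\sigma$. In $F_4$, one of $H,H'$ is taken from each class of mirrors.

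We claim that $\sigma<1$. This is clear if no mirror is horizontal. Otherwise, let $H$ be horizontal. Choose a corner $\{H,P,H'\}$, with $P$ of type $A_2$ containing $H$ and commuting with $H'$. By (S1), some edge above $\{P,H'\}$ is contracted. By Lemma \ref{lem:node}(a), it has a corner with support $\{P,H_1\}$, for a mirror $H_1$ of $P$. Omitting $P$ there, we get a contracted edge above $\{H_1,H'\}$. It has a corner above a set $\{H_1,H',R\}$, whose support contains $R$ by (S1). So $R$ is horizontal, and the claim follows.

For $F_4$ and $G_{31}$, all the $a_P$ are positive, and Lemma \ref{lem:count}(b) now gives the contradictions
\[
240\ge240\sigma+288(1-\sigma),\qquad 5376\ge5376\sigma+6336(1-\sigma).
\]
For $G_{29}$, the claim shows that a vertex of type $A_3$ is horizontal. By \eqref{eq:gamma}, no vertex of type $G(4,4,3)$ is horizontal. Neither is any vertex of rank $2$, whose divisor is a product of curves. We find
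\[
1536=1440\sigma+1440(1-\sigma),
\]
which is absurd.

\subsection{The group $G_{33}$}
In $G_{33}$, and in $E_6$ below, parabolic subgroups of the same type are conjugate. Among the types in $G_{33}$ are $A_1\times A_2$, $A_1\times A_3$, $A_4$ and $G(3,3,4)$. In particular, nested pairs of mirrors are separated.

Consider an edge $\{H,P,H''\}$, with $P$ of type $A_2$ containing $H$ and commuting with $H''$. We claim that no edge above it is contracted. Among its added vertices there are one of type $A_4$ and one of type $G(3,3,4)$, since both groups have a parabolic subgroup $A_1\times A_2$. These vertices form separated pairs with $H$, $P$ and $H''$. If an edge above were contracted, both would be horizontal by (S1). But the surfaces in the divisor of $A_4$ have $\gamma=2$ or $5/2$, while the divisor of $G(3,3,4)$ contains a surface with $\gamma=8/3$. This proves the claim.

Let $R$ be of type $A_3$, commuting with a mirror $H''$. Apply the claim and (S1) to the corners $\{H,P,R,H''\}$ with $H\subset P\subset R$. By (S2), it follows that none of
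\[
\{R\},\qquad\{R,H''\},\qquad\{P,R\}
\]
is a support.

Now take a corner $\{H,H',R,H''\}$, with $H,H'$ commuting mirrors of $R$. Its only non-separated pair is $\{R,H''\}$. The support of a corner above it is therefore a single mirror. So some mirror is horizontal, and after conjugating our corner we may assume that it is $H$. Then an edge above $\{H',R,H''\}$ is contracted. Its top is $R$. By Lemma \ref{lem:node}(a), there is a support $\{R,Q\}$ with $Q\subset R$. By Lemma \ref{lem:sep}, $Q$ is of type $A_2$. This has just been excluded.

\subsection{The group $E_6$}
Commuting nested pairs of types $(A_1,A_1)$, $(A_1,A_2)$ and $(A_1,A_3)$ are separated. Indeed, they are contained in parabolic subgroups of types $A_1\times A_2$, $A_2\times A_2$ and $A_1\times A_4$.

Consider an edge $\{H,P,H',P'\}$, where $P\times P'$ is of type $A_2\times A_2$, $H\subset P$ and $H'\subset P'$. Its top is $W$. It has six added vertices: three mirrors commuting with $P\times P'$, and three vertices of type $A_5$ containing $P\times P'$. Each of them forms separated pairs with all members of the edge. By Lemmas \ref{lem:sep} and \ref{lem:node}(b), applied with $k=3$, no edge above it is contracted. Hence no vertex of type $A_1$ or $A_5$ is horizontal.

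Consider next an edge $\{H,H',H'',R\}$, formed by three commuting mirrors in a vertex $R$ of type $A_5$. Its three added vertices are of type $A_3$. In each of its corners, all pairs are separated. The support of any corner above is therefore the added vertex alone. By (S1), the edges above are contracted, and none of their corners is a node. As the top is $R$, this contradicts Lemma \ref{lem:node}(a).

The proof of Theorem \ref{thm:main} is complete. \qed

\section{Complements}

\subsection{}\label{ss:F4}
Up to sign, the map used for $F_4$ in \cite{Br} is \eqref{eq:adr} with $k=\ell=4$ and $r=2$. By \cite{ADR}, it is a fibration on the complement of the arrangement of type $B_4$. It does not remain one after removing the eight mirrors $y_1\pm y_2\pm y_3\pm y_4=0$.

Projectively, the base has Euler characteristic $2$, and the fibers are open subsets of elliptic quartics in $\BP^3$. For $B_4$ they have $24$ punctures: the eight points $(\pm1:\pm1:\pm1:1)$, and four points on each coordinate plane. On a general fiber, each further mirror removes at most four more points. A fibration would thus give $\beta\le2(24+32)=112$, whereas $\beta=4\cdot6\cdot10=240$ for $F_4$. The $K(\pi,1)$ property of $F_4$ is not affected, as it follows from \cite{De}.

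\subsection{}
For the groups $A_4$ and $G_{32}$, which do satisfy (ii), the computation made in rank $4$ gives the true identities $6\sigma+6(1-\sigma)=6$ and $1296\sigma+1296(1-\sigma)=1296$.

By \eqref{eq:stratum}, the projective complement of any restriction of $\CA(W)$ is a stratum of $\oU$. So Theorem \ref{thm:stable}(b) shows that property (ii) passes to restrictions. The corresponding question for the $K(\pi,1)$ property of general arrangements is \cite[Problem 1.5]{Mu}.

\subsection{}
Two questions are left open. First, we cannot decide $G_{24}$ and $G_{27}$, for which the relations of Lemma \ref{lem:count} have solutions. Second, Theorem \ref{thm:main} says nothing about series with free quotients of infinite rank. The distinction is real. The Artin group of type $H_3$ embeds in that of type $D_6$ \cite{Cr}, so it is virtually poly-free in this weaker sense.

\end{document}
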